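\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{notation*}{Notation}
\newtheorem*{question*}{Open question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\frac{a}{b}}
\newcommand{\word}{\mathbf{w}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Avoiding fractional powers after a prefix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pudwell and Rowland asked whether the lexicographically least $a/b$-power-free word on the non-negative integers is always $k$-regular for some $k$.
We show that the answer is no once a short prefix is prescribed, even for exponents where the unconstrained word is a fixed point of a simple uniform morphism.
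For example, the least $33/19$-power-free word is $47$-regular, but the least one beginning with $10^{16}1$ is not $k$-regular for any $k$.
For each integer exponent $a \geq 4$, we determine the least power-free word beginning with $p$ for every word $p$ of length at most $a/2-1$.
The first occurrence of a large letter $n$ is at position $a^n F(n)$, where $F$ is a polynomial whose degree is the sum of the letters of $p$, and the word is regular only if this sum is $0$.
We do not settle the original question, in which the prefix is empty.
\end{abstract}

\maketitle

\section{Introduction}

Thue~\cite{Thue} showed that some infinite word on three letters contains no square.
When a pattern can be avoided, the lexicographically least word avoiding it is a canonical example, and one would like to describe it.
For overlaps on two letters there is a complete answer, due to Allouche, Currie, and Shallit~\cite{ACS}.
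Whatever prefix is prescribed, the least overlap-free extension, if it exists, eventually coincides with a suffix of the complement of the Thue--Morse word.

On the alphabet $\Z_{\geq 0}$ the least word can be built greedily, since an unused letter is always available.
Guay-Paquet and Shallit~\cite{GPS} described the least word avoiding $a$-powers for each integer $a \geq 2$.
Rowland and Shallit~\cite{RS} treated the exponent $\frac32$, Pudwell and Rowland~\cite{PR} treated several infinite families and many sporadic exponents, and Rowland and Stipulanti~\cite{RSt} treated $\frac54$.
In each of these cases the sequence of letters is $k$-regular for some $k$.
Pudwell and Rowland asked whether this holds for every rational exponent greater than $1$.

The closest earlier work to ours is by Berera et al.~\cite{Berera}, who introduced prescribed prefixes on $\Z_{\geq 0}$ in the case of squares.
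They determined the least square-free word beginning with the letter $n$ for $n=1$ and $n \geq 3$, and for many two-letter prefixes.
Apart from a transient, the words for $n = 1$ and $n \geq 3$ are morphic images of the ruler sequence.
The word in our Theorem~\ref{fractional} has the same shape, and the idea of looking for this shape is theirs.

We prove two theorems.
The first gives a family of exponents between $1$ and $2$ for which a prefix with two nonzero letters destroys regularity.
The second describes the least extension of every short prefix for integer exponents $a \geq 4$ and for certain fractional exponents.
No computer verification is used.
Neither theorem decides the question of Pudwell and Rowland as it was posed.
They do show that a positive answer would have to depend on the initial condition, since it fails for other trajectories of the same greedy rule.

We use the following terminology.
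Positions in finite and one-sided words start at $1$, and $z(i)$ is the letter of $z$ at position $i$.
All intervals are intervals of integers.
Throughout, $a>b \geq 1$ are relatively prime.
An \emph{$\ab$-power} is a word of length $ma$ with period $mb$ for some $m \geq 1$.
In particular, $u^a$ is an $\ab$-power for each nonempty word $u$, and a uniform morphism maps $\ab$-powers to $\ab$-powers.
If the period $mb$ is divisible by an integer $K$ that is prime to $b$, then the length $ma$ is at least $aK$.
A sequence $s$ is \emph{$k$-regular}~\cite{AS} if the subsequences $s(k^e i+j)_{i \geq 0}$ with $e \geq 0$ and $0 \leq j<k^e$ generate a finitely generated $\Z$-module.
This property is unaffected by shifting the index.
We will twice use the theorem of Fine and Wilf~\cite{FW} that a word of length at least $P+Q$ with periods $P$ and $Q$ has period $\gcd(P,Q)$.

Section~\ref{examples} contains examples and the statements of the theorems.
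We establish the structure of the words for exponents less than $2$ in Section~\ref{small} and for exponents at least $4$ in Section~\ref{large}.
In Section~\ref{regularity} we show that these words are not regular.

\section{Some explicit prefixes}\label{examples}

\begin{notation*}
For a finite $\ab$-power-free word $p$, let $L_{a/b}(p)$ be the lexicographically least infinite $\ab$-power-free word on $\Z_{\geq 0}$ that begins with $p$.
When $p$ is empty we write $\word_{a/b}$.
\end{notation*}

We need two known cases.
For an integer $a \geq 2$, the word $\word_a$ is the $a$-regular \emph{ruler word} $\rho^\infty(0)$, where $\rho(n)=0^{a-1}(n+1)$; see~\cite{GPS,PR}.
If $\frac53 \leq \ab<2$ and $b$ is odd, then Pudwell and Rowland~\cite{PR} proved that
\begin{equation}\label{phi}
	\word_{a/b}=\varphi^\infty(0), \qquad \text{where } \varphi(n)=0^{a-1}\,1\,0^{a-b-1}\,(n+1).
\end{equation}
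This word is $(2a-b)$-regular.

For instance, $\word_{33/19}$ is $47$-regular, and its first letter $n+1$ is at position $33 \cdot 47^n$.
Now prescribe the prefix $10^{16}1$.
The first letter $n+2$ of $L_{33/19}(10^{16}1)$ turns out to be at position
\[
	\tfrac{1089}{7}\left(759 \cdot 47^n-304 \cdot 33^n\right).
\]
Two bases appear because the word interleaves the structures of $\word_{33/19}$ and $\word_{33}$.
The general statement is as follows.

\begin{theorem}\label{fractional}
Let $a,b$ be relatively prime positive integers such that $1+\frac{1}{\sqrt2}<\ab<2$, $2b-a \geq 5$, $b$ is odd, and $\gcd(2a-1,b)=1$.
Let $\varphi$ be as in \eqref{phi}, and let
\[
	\chi=1\,0^{b-3}\,1\,0^{a-b+1}, \qquad \psi(n)=0^{b-2}\,1\,0^{a-b}\,(n+1).
\]
Let $E_n$ be the word obtained from $\psi(\varphi^n(0))^a$ by deleting its first letter, and define a morphism $\theta$ by $\theta(n)=\chi^{a-1}\,1\,E_n$.
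Then
\[
	L_{a/b}(1\,0^{b-3}\,1)=\theta(\word_a).
\]
This word is not $k$-regular for any $k \geq 2$.
\end{theorem}

Since $3b<2a-1<4b$, the $\gcd$ condition holds automatically when $b$ is prime.

For integer exponents a single letter is enough.
We have
\[
	L_4(1)=1000\,1000\,1000\,1001\,0001\,0001\,0001\,1000\,1000\cdots,
\]
and the first occurrence of $n \geq 2$ is at position $4^n(3n+1)$.
In $L_4(2)$, the first occurrence of $n \geq 3$ is at position $4^n(9n^2+21n+2)/2$.
The degrees of these polynomials are instances of a general rule.

\begin{theorem}\label{general}
Let $a,b$ be relatively prime positive integers such that $\ab \geq 4$ and every prime factor of $b$ divides $a-1$.
(This includes all integer exponents $a \geq 4$.)
Let $p$ be a word with $2|p|+2 \leq a$, and let $N$ be the sum of its letters.
\begin{enumerate}
\item
$L_{a/b}(p)$ is the limit of the explicit periodic words in Proposition~\ref{limit}.
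\item
There is a polynomial $F$ of degree $N$, with leading coefficient $(a-1)^N/N!$, such that the first occurrence of each sufficiently large letter $n$ is at position $a^nF(n)$.
\item
$L_{a/b}(p)$ is $k$-regular for some $k \geq 2$ if and only if $N=0$.
\end{enumerate}
\end{theorem}

For squares, the words $L_2(n)$ with $n \geq 3$ all have a common suffix~\cite{Berera}.
For higher powers, short prefixes are never forgotten.

\begin{corollary}\label{memory}
Let $p$ and $p'$ both satisfy the hypotheses of Theorem~\ref{general}.
If $L_{a/b}(p)$ and $L_{a/b}(p')$ have a common infinite suffix, then $p$ and $p'$ are equal up to trailing $0$s.
\end{corollary}

Thus each integer exponent $a \geq 4$ has infinitely many attractors, in the language of~\cite{Berera}.

Both structure proofs consist of showing that a candidate word is $\ab$-power-free and that none of its letters can be lowered.
For the second step we need to keep track of how far back the relevant powers reach.

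\begin{definition*}
Position $i$ of a word $z$ is \emph{forced after $t$} if, for each $n$ with $0 \leq n<z(i)$, replacing $z(i)$ with $n$ creates an $\ab$-power that ends at $i$ and lies in $(t,i]$.
\end{definition*}

If $z$ is $\ab$-power-free and begins with $p$, and every position $i>|p|$ is forced after $0$, then $z=L_{a/b}(p)$.

\section{The interval $1+\frac{1}{\sqrt2}<\ab<2$}\label{small}

In this section we assume the hypotheses of Theorem~\ref{fractional} and prove the formula for $L_{a/b}(10^{b-3}1)$.
Write
\[
	c=a-b, \qquad e=2b-a, \qquad \kappa=2a-b.
\]
An $\ab$-power is a word $xyx$ with $|x|=mc$ and $|y|=me$.
The lower bound on $\ab$ says that $ae=b^2-c^2<c^2$, so every $\ab$-power satisfies
\begin{equation}\label{ratio}
	\frac{|y|}{|x|}=\frac ec<\frac ca<\frac12.
\end{equation}

Let $R_n=\varphi^n(0)$.
This word has length $\kappa^n$, and its last letter $n$ is its largest letter.
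The words $\varphi^n(j)$ for $j \geq 0$ differ only in their last letters.
Hence increasing the last letter of $R_n^a$ by $1$ gives a prefix of $R_{n+1}$ and of $\word_{a/b}$.

\begin{lemma}\label{inner}
No proper factor of $R_n^a$ is an $\ab$-power.
\end{lemma}

\begin{proof}
Suppose there is such a factor, of length $ma$, so that $m<\kappa^n$.
Since $\word_{a/b}$ is $\ab$-power-free, the factor must be a suffix of $R_n^a$ and must not occur in $R_n^{a-1}$.
Its length therefore exceeds $(a-1)\kappa^n$, which exceeds $mb+\kappa^n$.
By the theorem of Fine and Wilf it has period $\gcd(mb,\kappa^n)$.
This is a proper divisor of $\kappa^n$, because $\gcd(b,\kappa)=1$.
So $R_n=u^j$ for some $j \geq 2$, and the prefix $R_n^{a-1}$ of $\word_{a/b}$ contains $u^a$, a contradiction.
\end{proof}

Let $T_n=\rho^n(0)$.
The word $T_{n+1}$ is obtained from $T_n^a$ by changing its last letter from $n$ to $n+1$.
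The word $\theta(\word_a)$ is the limit of its prefixes $U_n=\theta(T_n)$.
Let $K_n=|U_n|$, and also set $U_{-1}=\chi$ and $K_{-1}=a$.
Since $|E_n|=a^2\kappa^n-1$, we have
\begin{equation}\label{recurrence}
	K_0=a(2a-1), \qquad K_{n+1}=aK_n+a^2(\kappa-1)\kappa^n \quad (n \geq 0).
\end{equation}
By induction, for $n \geq 0$,
\begin{equation}\label{closed}
	cK_n=a^2(\kappa-1)\kappa^n-b(a-1)a^{n+1}.
\end{equation}
Modulo $b$, the right side is $a^2(2a-1)(2a)^n$, so $\gcd(K_n,b)=1$.
Equations \eqref{recurrence} and \eqref{closed}, with a direct check for $n=0$, also give
\begin{equation}\label{gap}
	K_n-aK_{n-1}>cK_{n-1} \qquad (n \geq 0).
\end{equation}

Partition any concatenation of blocks $\theta(n)$ into rows of length $a$, and number the columns $1,\dots,a$.
Each row is $\chi$, or $\psi(j)$ for some $j$, or $\psi(0)$ with its first letter changed to $1$.
Two properties follow.
\begin{enumerate}
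\item[(a)]
Nonzero letters occur only in columns $1$, $b-1$, and $a$, and every letter in column $b-1$ is $1$.
\item[(b)]
If a row ends with $0$, then that row and the next both begin with $1$.
\end{enumerate}
We call a nonzero letter in column $1$ a \emph{marker}.
Consecutive markers are separated either by $a-1$ letters or by one of the words $E_j$.

\begin{lemma}\label{columns}
If an $\ab$-power $xyx$ of length $ma$ occurs in $U_n^\infty$, then $a \mid m$.
\end{lemma}

\begin{proof}
By (a), the distance between two nonzero letters is congruent modulo $a$ to one of
\[
	0,\quad 1,\quad c+1,\quad c+2,\quad b-2,\quad b-1,\quad a-1.
\]
Since $5 \leq e<c$, neither $b$ nor $e$ is in this list.

If $m=1$, it follows that $x=0^c$.
The factor $xyx$ meets each column once, and its letter in column $b-1$ must lie in $y$.
Its letters in columns $1$ and $a$ are at distance greater than $e=|y|$ from that letter, so both are $0$.
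These two letters are either adjacent or the two ends of one row.
Each possibility contradicts (b).

If $m=2$, then $2b \equiv e \pmod a$, so again $x$ consists of $0$s.
But $|x|=2c>b$, and by (a) and (b) there is no factor $0^b$.

If $m \geq 3$, then $|x| \geq a$, so each occurrence of $x$ meets column $b-1$.
Hence $b-1+mb$ and $b-1-mb$ are each congruent modulo $a$ to $0$, $1$, or $b-1$.
If $a \nmid mb$, both are congruent to $0$ or $1$, so their sum is congruent to $0$, $1$, or $2$.
The sum is $2b-2 \equiv e-2$, and $3 \leq e-2<a$.
Therefore $a \mid mb$, and so $a \mid m$.
\end{proof}

In particular, corresponding letters of the two occurrences of $x$ lie in the same column.

\begin{lemma}\label{marker}
If an $\ab$-power $xyx$ occurs in $U_n^\infty$, then $x$ contains a marker.
\end{lemma}

\begin{proof}
Suppose not.
Since $|x| \geq a$, each occurrence of $x$ lies in one of the factors $E_j$ between consecutive markers.

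Suppose both lie in the same factor $E_j$.
Take the $m$ letters of $xyx$ in column $a$, and subtract $1$ from each.
The result has period $(m/a)b$, so it is an $\ab$-power.
It is a factor of $R_j^a$, and a proper one because $ma \leq |E_j|<a^2\kappa^j$.
This contradicts Lemma~\ref{inner}.

So they lie in two different factors, $E_i$ and $E_j$ in some order, with $j \leq i$.
Then $|x|<a^2\kappa^j$.
In $T_n^\infty$, each letter that is at least $j$ is immediately preceded by the first $|T_j|-1$ letters of $T_j$, all of which are less than $j$.
Hence $|y| \geq K_j-|E_j|>K_j-a^2\kappa^j$.
For $j=0$ the last quantity is $a(a-1) \geq a^2/2$.
For $j \geq 1$, using \eqref{recurrence} and $K_{j-1} \geq a^2\kappa^{j-1}$, it is
\[
	aK_{j-1}-a^2\kappa^{j-1} \geq (a-1)a^2\kappa^{j-1} \geq \tfrac12a^2\kappa^j.
\]
In both cases $|y|>|x|/2$, which contradicts \eqref{ratio}.
\end{proof}

\begin{proposition}\label{small free}
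For $n \geq 0$, every $\ab$-power in $U_n^\infty$ has length at least $aK_n$.
\end{proposition}

\begin{proof}
We use induction on $n$.
The word $U_n$ agrees with $U_{n-1}^a$ on the interval $I=[1,aK_{n-1})$.
Call a letter $n+1$ in column $a$ a \emph{peak}.
All peaks of $U_n$ lie in its suffix $E_n$, and positions $aK_{n-1}$ and $K_n$ are peaks.

Let $xyx$ be an $\ab$-power of length $ma$ in $U_n^\infty$.
By Lemma~\ref{marker}, $x$ contains a marker.
Suppose $x$ also contains a peak.
Then $x$ contains the nearest marker on one side of that peak.
In both occurrences of $x$, this marker is adjacent to the final factor $E_n$ of a copy of $U_n$, on the same side.
So $K_n \mid mb$, and $ma \geq aK_n$.

Suppose instead that $x$ contains no peak.
Since $[aK_{n-1},K_n]$ contains no marker, each occurrence of $x$ lies in a translate of $I$ by a multiple of $K_n$.
If they lie in the same translate, then $xyx$ is a factor of $U_{n-1}^\infty$ of length less than $aK_{n-1}$.
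This contradicts the inductive hypothesis if $n \geq 1$, and contradicts $a \mid m$ if $n=0$.
If they lie in different translates, then $|x|<aK_{n-1}$, while $|y|>K_n-aK_{n-1}>cK_{n-1}$ by \eqref{gap}.
This contradicts \eqref{ratio}.
\end{proof}

Each factor of $\theta(\word_a)$ lies in some $U_n$, so $\theta(\word_a)$ is $\ab$-power-free.
It begins with $10^{b-3}1$.
The next proposition therefore completes the proof that it equals $L_{a/b}(10^{b-3}1)$.

\begin{proposition}
Every position $i>b-1$ of $\theta(\word_a)$ is forced after $0$.
\end{proposition}

\begin{proof}
First we replace a nonzero letter at position $i$ with $0$.
If all letters in $(i-a,i-b]$ and in $(i-c,i)$ are $0$, this creates an $\ab$-power $0^c\,y\,0^c$ of length $a$.
By (a), this applies except in the following two situations.
\begin{itemize}
\item
Position $i$ is in column $a$ and its row begins with a marker.
Then it is the $a$th row of a block, and the replacement creates $\chi^a$.
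\item
Position $i$ is a marker and the previous letter is nonzero.
Then $i$ begins a block and follows some $E_n$.
The replacement creates $E_n0$, which is the $a$-power of a cyclic shift of $\psi(R_n)$.
\end{itemize}

It remains to lower a letter to a nonzero value.
Such a letter ends row $t$ of $\psi(R_n^a)$, for some $t$, within some block $\theta(n)$.
We replace it with $j+1$, where $0 \leq j<R_n^a(t)$.
Write $w=\word_{a/b}$, so that $w(t)>j$.
Letters of $w$ greater than $1$ occur only at multiples of $\kappa$, and $w(\kappa r)=w(r)+1$.
Therefore $t=\kappa^jr$ for some $r$ with $w(r) \geq 1$.
By \eqref{phi}, replacing $w(r)$ with $0$ turns the factor on $(r-a,r]$ into one of the $\ab$-powers $0^a$ and $0^{b-1}\,1\,0^c$.
Apply $\psi \circ \varphi^j$ to this power.
If $r>a$, the image lies in $E_n$, and it is the required power.

If $r=a$, then $t=a\kappa^j$, and $j<n$ because the last letter of $R_n^a$ is $n$.
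The replacement now turns a prefix of $\theta(n)$ into $\theta(j)$.
In $\word_a$, the letter $n$ is immediately preceded by all but the last letter of $T_j^a$.
So the replacement creates $\theta(T_j^a)=U_j^a$.
\end{proof}

\section{The interval $\ab \geq 4$}\label{large}

In this section $\ab$ satisfies the hypotheses of Theorem~\ref{general}, and $\ell \geq 0$ is an integer with $2\ell+2 \leq a$.
We construct a two-sided periodic word for each possible pattern of letters on $[0,\ell]$.
The construction joins the words for two smaller patterns along a common factor.

\subsection{Clusters}

A \emph{cluster} is a finite multiset $S$ of elements of $[0,\ell]$.
Let $\mu_S(i)$ be the multiplicity of $i$ in $S$.
For nonempty $S$, we always write $s=\min S$ and $t=\max S$.
We obtain $A$ from $S$ by removing one copy of $s$, and $B$ by removing one copy of $t$.
If $s<t$, we obtain $M$ by removing one copy of each.

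We define an integer $K_S$ and a word $Z_S \colon \Z \to \Z_{\geq 0}$ with period $K_S$ recursively.
\begin{itemize}
\item
If $S$ is empty, let $K_S=1$ and let $Z_S$ be the zero word.
\item
If $s=t$, let $K_S=aK_A$.
Let $Z_S(s)=|S|$, and let $Z_S=Z_A$ on $I=(s,s+aK_A)$.
\item
If $s<t$, let $\sigma=a(K_A-K_M)$ and
\begin{equation}\label{diamond}
	K_S=\sigma+aK_B=a(K_A+K_B-K_M).
\end{equation}
Let
\[
	Z_S(i)=
	\begin{cases}
		Z_A(i) & \text{for $i \in I=(s,\ s+aK_A)$} \\
		Z_B(i-\sigma) & \text{for $i \in J=(t+\sigma,\ t+K_S)$}.
	\end{cases}
\]
\end{itemize}

\begin{example*}
Let $a=4$ and $S=\{0,1\}$.
Then $K_A=K_B=4$ and $K_M=1$, so $\sigma=12$ and $K_S=28$.
On $I=(0,16)$ the word $Z_S$ has $1$s at $1,5,9,13$, and on $J=(13,29)$ it has $1$s at $16,20,24,28$.
These are the first $28$ letters of $L_4(1)$.
\end{example*}

By induction, $K_S \geq aK_A$ and $K_S \geq aK_B$ for nonempty $S$, and $a \mid K_S$.
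Also $K_S \equiv 1$ modulo each prime factor of $b$, so $\gcd(K_S,b)=1$.

\begin{lemma}\label{basic}
The word $Z_S$ is well defined and has the following properties.
\begin{enumerate}
\item
$Z_S(i) \leq \mu_S(i \bmod a)$ for all $i$, and $Z_S(i)=\mu_S(i)$ for $0 \leq i \leq \ell$.
\item
If $S$ is nonempty, then $Z_S=Z_A$ on $(s,s+aK_A)$ and $Z_S=Z_B$ on $(t-aK_B,t)$.
\item
If $S$ is nonempty, then $Z_S(s+aK_A)=\mu_S(s)$ and $Z_S(t-aK_B)=\mu_S(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|$.
If $S$ is empty or $s=t$, the claims follow at once from the definition.
Let $s<t$.
Then $A$ has maximum $t$, and removing it leaves $M$.
Likewise $B$ has minimum $s$, and removing it leaves $M$.

We have $I \cup J=(s,t+K_S)$ and $I \cap J=(t+\sigma,s+aK_A)$.
For $i \in I \cap J$, property (2) for $A$ and for $B$, together with periodicity, gives
\begin{equation}\label{overlap}
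	Z_A(i)=Z_M(i-aK_A)=Z_M(i-\sigma)=Z_B(i-\sigma).
\end{equation}
Positions $i$ and $i+K_S$ both lie in $I \cup J$ only when $s<i<t$.
They are then assigned $Z_A(i)$ and $Z_B(i+aK_B)=Z_B(i)$, both of which equal $\mu_S(i)$.
So $Z_S$ is well defined.

Property (2) restates the definition, since $J-K_S=(t-aK_B,t)$.
The inequality in (1) is inherited from $A$ and $B$ because $a$ divides $\sigma$ and $K_S$.
The equality in (1) follows from (2), using $A$ for $i>s$ and $B$ for $i<t$.
Finally, $s+aK_A \in J$ and $t+\sigma \in I$, so (3) for $B$ and for $A$ gives
\begin{align*}
	Z_S(s+aK_A)&=Z_B(s+aK_M)=\mu_S(s), \\
	Z_S(t-aK_B)=Z_S(t+\sigma)&=Z_A(t-aK_M)=\mu_S(t). \qedhere
\end{align*}
\end{proof}

By a \emph{copy} of an interval we mean a translate by a multiple of $K_S$.
When $s<t$, let
\[
	Q=[s,t], \qquad D=[t+\sigma,\ s+aK_A].
\]
An interval containing no copy of $Q$ lies in a copy of $I \cup J$.
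If it contains no copy of $D$ either, then it lies in a copy of $I$ or a copy of $J$.

\subsection{Power-freeness}

\begin{proposition}\label{large free}
Every $\ab$-power in $Z_S$ has length at least $aK_S$.
\end{proposition}

\begin{proof}
We use induction on $|S|$; the empty cluster is trivial.
Suppose an $\ab$-power of length $ma<aK_S$ and period $P=mb$ occupies an interval $X$.
Then $K_S \nmid P$.
By the inductive hypothesis, $X$ lies in no copy of $I$ and, when $s<t$, in no copy of $J$.

If $Y$ is a subinterval of $X$ and neither $Y-P$ nor $Y+P$ lies in $X$, then fewer than $P$ positions of $X$ lie on each side of $Y$.
In that case
\begin{equation}\label{trapped}
	|Y|-2 \geq ma-2P \geq \max(2P,\ \ell+1),
\end{equation}
where we have used $a-2b \geq 2b$ and $a-2b \geq a/2 \geq \ell+1$.

Suppose $s=t$.
Then $X$ contains a position congruent to $s$ modulo $K_S$.
By \eqref{trapped}, the letter $|S|$ at that position reoccurs at distance $P$.
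But this letter does not occur in $Z_A$, so $K_S \mid P$, a contradiction.

Now suppose $s<t$.
Call an interval \emph{extreme} if one endpoint is congruent to $s$ modulo $a$ and holds the letter $\mu_S(s)$, while the other is congruent to $t$ and holds $\mu_S(t)$.
By Lemma~\ref{basic}, $Q$ and $D$ are extreme.
No extreme interval lies in a copy of $I$ or $J$, because $\mu_A(s)<\mu_S(s)$ and $\mu_B(t)<\mu_S(t)$.

Moreover, if $Y$ is extreme and some translate of $Y$ holds the same word, then that translate is extreme.
Indeed, its endpoints hold nonzero letters, so their residues modulo $a$ lie in $[s,t]$.
These residues differ by $t-s$ modulo $a$, and $2(t-s)<a$, so they are $s$ and $t$ respectively.

Suppose $X$ contains a copy $Y$ of $Q$.
Since $|Y| \leq \ell+1$, inequality \eqref{trapped} shows that $Y-P$ or $Y+P$ lies in $X$.
This translate is extreme, so it contains a copy of $Q$ or $D$.
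We have $|D|=aK_M-(t-s)+1>|Q|$, so it is itself a copy of $Q$.
Thus $K_S \mid P$, a contradiction.

We may therefore assume that $X \subseteq I \cup J$, and then $D \subseteq X$.
If $D-P$ were contained in $X$, it would be an extreme interval in $I$.
If $D+P$ were contained in $X$, it would be an extreme interval in $J$.
So \eqref{trapped} applies to $D$, and the interior $I \cap J$ of $D$ has length at least $2P$.
Its length also satisfies
\[
	aK_M-(t-s)-1 \geq (a-\ell-1)K_M \geq 2K_M.
\]
By \eqref{overlap}, the factor on $I \cap J$ has period $K_M$.
It also has period $P$, and hence period $\gcd(P,K_M)$.
Let $j=s+aK_A$ be the right endpoint of $D$.
Both $j-P$ and $j-K_M$ lie in $I \cap J$, so
\[
	\mu_S(s)=Z_S(j)=Z_S(j-P)=Z_S(j-K_M)=Z_M(s)=\mu_S(s)-1.
\]
This contradiction completes the proof.
\end{proof}

\subsection{Lexicographic leastness}

\begin{proposition}\label{large forced}
Let $S$ be a nonempty cluster.
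In $Z_S$, every position $i>t$ is forced after $s$, and every position $i>s+aK_A$ is forced after $\ell$.
\end{proposition}

\begin{proof}
We use induction on $|S|$.
Every position $i>t$ of $Z_A$ is forced after $s$.
This is trivial if $A$ is empty, and otherwise it is the first claim for $A$.
Since $Z_S=Z_A$ on $I$, the positions of $Z_S$ in $(t,s+aK_A)$ are forced after $s$.
At $i=s+aK_A$ we have $Z_S(i)=Z_A(i)+1$.
Letters less than $Z_A(i)$ are excluded as before, and the letter $Z_A(i)$ completes the $a$-power that $Z_A$ has on $(s,s+aK_A]$.
So this position is also forced after $s$.

If $s<t$, consider $i \in (s+aK_A,\ t+K_S]$.
Then $i-\sigma>s+aK_M$.
By the second claim for $B$, position $i-\sigma$ of $Z_B$ is forced after $\ell$, and therefore after $t$.
For $i \in J$, it follows that position $i$ of $Z_S$ is forced after $t+\sigma$.
For $i=t+K_S$ we have $Z_S(i)=Z_B(i-\sigma)+1$.
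The one additional letter to exclude completes the $a$-power that $Z_B$ has on $(t,t+aK_B]$, translated by $\sigma$.
So all these positions are forced after $t+\sigma$, which exceeds $\ell$.

Whether $s=t$ or $s<t$, we have now shown that every position in $(t,t+K_S]$ is forced after $s$.
By periodicity, every position $i>t+K_S$ is forced after $s+K_S$, which exceeds $\ell$.
Both claims follow.
\end{proof}

\subsection{The word $L_{a/b}(p)$}

Let $p$ be as in Theorem~\ref{general}, and let $\ell=|p|$.
Let $t_1 \leq \dots \leq t_N$ be the list in which each $i \in [1,\ell]$ appears $p(i)$ times.
For $n \geq 0$ and $0 \leq j \leq N$, consider the cluster consisting of $n$ copies of $0$ together with $t_1,\dots,t_j$.
Write $Z_{n,j}$ for its word and $K_{n,j}$ for its period.

\begin{proposition}\label{limit}
For each $n \geq 1$, the word $L_{a/b}(p)$ agrees with $Z_{n,N}$ on the interval $(0,aK_{n,N})$.
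\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(2), $Z_{n+1,N}$ agrees with $Z_{n,N}$ on this interval.
So these words converge on the positive integers to a word $z$, which begins with $p$ by Lemma~\ref{basic}(1).
It is $\ab$-power-free by Proposition~\ref{large free}.
By Proposition~\ref{large forced}, each position $i>\ell$ of $z$ is forced after $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}, parts (1) and (2)]
Part (1) is Proposition~\ref{limit}.
Let $n \geq 1$ be at least as large as each letter of $p$.
By Lemma~\ref{basic}, all letters of $Z_{n,N}$ are at most $n$, and $Z_{n+1,N}(aK_{n,N})=n+1$.
So the first occurrence of $n+1$ in $L_{a/b}(p)$ is at position $aK_{n,N}$.

Let $f_j(n)=K_{n,j}/a^n$.
Then $f_0(n)=1$, and for $n,j \geq 1$ Equation~\eqref{diamond} becomes
\[
	f_j(n)-f_j(n-1)=af_{j-1}(n)-f_{j-1}(n-1).
\]
By induction on $j$, the function $f_j$ is a polynomial of degree $j$ with leading coefficient $(a-1)^j/j!$.
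Take $F(n)=f_N(n-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{memory}]
Appending $0$s to a prefix does not change its clusters, so we may assume $|p|=|p'|$.
For each $n \geq 1$, the word $np$ occurs in $L_{a/b}(p)$ at position $K_{n,N}$.
For large $n$ this occurrence lies in the common suffix, so $np$ occurs in $L_{a/b}(p')$.
By Lemma~\ref{basic}(1), a letter of $L_{a/b}(p')$ that exceeds all letters of $p'$ is at a position divisible by $a$.
The same inequality then gives $p(i) \leq p'(i)$ for all $i$.
By symmetry, $p=p'$.
\end{proof}

\section{Failure of regularity}\label{regularity}

We use two standard facts.
First, the reduction of a $k$-regular sequence modulo a positive integer is $k$-automatic~\cite{AS}.
Second, by the B\"uchi--Bruy\`ere theorem~\cite{BHMV}, a relation on $\Z_{\geq 0}$ that is first-order definable from addition and a $k$-automatic set is recognized by a finite automaton reading base-$k$ expansions in parallel.

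\begin{lemma}\label{linear}
Let $\M$ be a $k$-automatic set, and let $f$ be a partial function on $\Z_{\geq 0}$ whose graph is first-order definable from addition and $\M$.
Then $f(x)=O(x+1)$ on the domain of $f$.
\end{lemma}

\begin{proof}
Take an automaton with $q$ states that recognizes the graph, reading the most significant digits first and padding with leading $0$s.
Suppose $f(x)$ has more than $q+1$ digits beyond the length of $x$.
Then a state repeats after the first digit of $f(x)$ has been read and while the digits of $x$ are still $0$.
Repeating this loop produces a second value of $f(x)$, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{fractional}]
Suppose $\theta(\word_a)$ is $k$-regular.
The set $\M$ of positions of markers consists of the positions congruent to $1$ modulo $a$ that hold an odd letter.
So $\M$ is $k$-automatic.

Call a pair $u<v$ of consecutive elements of $\M$ a \emph{record} if $v-u$ exceeds $a$ and exceeds every earlier distance between consecutive elements.
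This condition is first-order definable.
The records are the pairs that enclose the first occurrence of a factor $E_n$ between consecutive markers.
For the $n$th record, $v-1=K_n$ and $v-u=a^2\kappa^n$.
By \eqref{closed},
\[
	(\kappa-1)(v-u)-c(v-1)=b(a-1)a^{n+1}.
\]
Hence the partial function that maps $b(a-1)a^{n+1}$ to $a^2\kappa^n$ for each $n \geq 0$ is definable.
Since $\kappa>a$, this contradicts Lemma~\ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}, part (3)]
If $N=0$, then Proposition~\ref{limit} gives the ruler word $\word_a$, which is $a$-regular.
Let $N \geq 1$.
Call an interval in a word \emph{clear} if its nonzero letters are all at positions divisible by $a$.

We claim that for $j \geq 1$, each clear interval in $Z_{n,j}$ has length less than $Ca^n$, where $C=K_{0,N} \geq a$.
For $n=0$ this holds because no interval of length $K_{0,j}$ is clear.
For $n \geq 1$, the intervals $Q$ and $D$ each have an endpoint congruent to $t_j$ that holds a nonzero letter.
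A clear interval therefore lies in a copy of $I$ or $J$.
In the first case we apply the claim for $Z_{n-1,j}$.
In the second we apply it for $Z_{n,j-1}$ if $j \geq 2$, and use $|J|=a^{n+1}-1$ if $j=1$.
The claim follows by induction on $n+j$.

On the other hand, applying Lemma~\ref{basic}(2) $N$ times shows that $Z_{n,N}$ agrees with $Z_{n,0}$ on $(\ell-a^{n+1},0]$, so this interval is clear.
Translating it by $K_{n,N}$ shows that $L_{a/b}(p)$ has arbitrarily long clear intervals.
Let $f(x)$ be the least $y \geq 0$ such that $(y,y+x]$ is clear in $L_{a/b}(p)$.
By the claim and Proposition~\ref{limit},
\[
	f(Ca^n)+Ca^n \geq aK_{n,N}=a^{n+1}f_N(n).
\]
Since $f_N(n) \to \infty$, the function $f$ is not $O(x+1)$.

Suppose $L_{a/b}(p)$ is $k$-regular.
The letters at positions not divisible by $a$ are at most $N$.
Reducing modulo $N+1$ shows that the set $\M$ of those positions that hold a nonzero letter is $k$-automatic.
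The graph of $f$ is definable from addition and $\M$, and this contradicts Lemma~\ref{linear}.
\end{proof}

The proof of Theorem~\ref{fractional} relies on \eqref{phi}, so it applies only to exponents for which $\word_{a/b}$ itself is already known to be regular.
In the interval $\frac53<\ab<2$, a counterexample with the empty prefix would need an even denominator, and we have not found one.

\begin{question*}
Is there a rational number $\ab$ with $\frac53<\ab<2$ and $b$ even such that $\word_{a/b}$ is not $k$-regular for any $k$?
\end{question*}

\begin{thebibliography}{99}

\bibitem{ACS}
J.-P. Allouche, J. Currie, and J. Shallit,
Extremal infinite overlap-free binary words,
\emph{Electron. J. Combin.} \textbf{5} (1998) \#R27.

\bibitem{AS}
J.-P. Allouche and J. Shallit,
The ring of $k$-regular sequences,
\emph{Theoret. Comput. Sci.} \textbf{98} (1992) 163--197.

\bibitem{Berera}
S. Berera, A. G\'omez-Colunga, J. Lakerdas-Gayle, J. L\'opez, M. Matin, D. Roebuck, E. Rowland, N. Scully, and J. Whidden,
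The lexicographically least square-free word with a given prefix,
\emph{Electron. J. Combin.} \textbf{30} (2023) \#P3.11.

\bibitem{BHMV}
V. Bruy\`ere, G. Hansel, C. Michaux, and R. Villemaire,
Logic and $p$-recognizable sets of integers,
\emph{Bull. Belg. Math. Soc.} \textbf{1} (1994) 191--238.

\bibitem{FW}
N. J. Fine and H. S. Wilf,
Uniqueness theorems for periodic functions,
\emph{Proc. Amer. Math. Soc.} \textbf{16} (1965) 109--114.

\bibitem{GPS}
M. Guay-Paquet and J. Shallit,
Avoiding squares and overlaps over the natural numbers,
\emph{Discrete Math.} \textbf{309} (2009) 6245--6254.

\bibitem{PR}
L. Pudwell and E. Rowland,
Avoiding fractional powers over the natural numbers,
\emph{Electron. J. Combin.} \textbf{25} (2018) \#P2.27.

\bibitem{RS}
E. Rowland and J. Shallit,
Avoiding $3/2$-powers over the natural numbers,
\emph{Discrete Math.} \textbf{312} (2012) 1282--1288.

\bibitem{RSt}
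E. Rowland and M. Stipulanti,
Avoiding $5/4$-powers on the alphabet of nonnegative integers,
\emph{Electron. J. Combin.} \textbf{27} (2020) \#P3.42.

\bibitem{Thue}
A. Thue,
\"Uber unendliche Zeichenreihen,
\emph{Norske Vid. Selsk. Skr. Mat. Nat. Kl.} \textbf{7} (1906) 1--22.

\end{thebibliography}

\end{document}
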